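\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hr}{\mathcal{H}_{\rm rad}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title[Concentration for a mixed Lane--Emden equation]
{A short proof of concentration and blow-down for the mixed local and nonlocal Lane--Emden equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorems of Barrios, Del Pezzo and Quaas on positive radial solutions of
\[
-\Delta u+(-\Delta)^su=u^p\quad\text{in }\R^n
\]
that concentrate as \(p\uparrow\frac{n+2}{n-2}\) and spread out as \(p\downarrow\frac{n+2s}{n-2s}\). Their Lyapunov--Schmidt reduction is replaced by the maximization of a scale-invariant quotient near a bubble. Comparing the maximizer with the bubble gives the error estimate, and the Euler--Lagrange equation gives the rate. One argument covers both exponents, and it also removes the restriction \(n\ge5\) from the concentration theorem.
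\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with positive solutions of the Lane--Emden equation
\begin{equation}\label{eq:LE}
-\Delta u+(-\Delta)^su=u^p\quad\text{in }\R^n,\qquad n\ge3,\ s\in(0,1),
\end{equation}
where \((-\Delta)^s\) has Fourier symbol \(|\xi|^{2s}\). For \(\gamma\in\{s,1\}\) we write
\[
\langle u,v\rangle_\gamma\coloneqq\int_{\R^n}|\xi|^{2\gamma}\,\widehat u\,\overline{\widehat v}\,d\xi,\qquad
[u]_\gamma^2\coloneqq\langle u,u\rangle_\gamma .
\]
Thus \([u]_1=\|\nabla u\|_{L^2}\), and \([u]_s\) is the normalized Gagliardo seminorm. Each of the two operators has its own critical exponent and its own bubble,
\[
p_\gamma\coloneqq\frac{n+2\gamma}{n-2\gamma},\qquad 2^*_\gamma\coloneqq p_\gamma+1,\qquad
U_\gamma(x)\coloneqq(1+|x|^2)^{-\frac{n-2\gamma}2},
\]
and it is classical (see \cite{Lieb}) that
\begin{equation}\label{eq:bubble}
(-\Delta)^\gamma U_\gamma=c_{n,\gamma}U_\gamma^{p_\gamma},\qquad
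c_{n,\gamma}\coloneqq4^\gamma\,\frac{\Gamma(\frac n2+\gamma)}{\Gamma(\frac n2-\gamma)}.
\end{equation}
We abbreviate \(U=U_1\) and \(2^*=2^*_1\), and note that \(c_{n,1}=n(n-2)\).

\medskip

Equation \eqref{eq:LE} has a positive radial solution of finite energy for every \(p\in(p_s,p_1)\), see \cite[Theorem 1.1]{BDQ} and also \cite{HS}. It has no positive solution when \(1<p\le\frac n{n-2s}\), see \cite{GLX}. The main results of Barrios, Del Pezzo and Quaas \cite[Theorems 1.2 and 1.3]{BDQ} produce solutions with an explicit profile and scale near the two ends of \((p_s,p_1)\). Our purpose is to prove these two theorems in a simpler way. As in \cite{BDQ}, solutions are understood weakly, in the energy space of Section~\ref{sec:setting}.

\subsection*{Concentrating solutions}
The main theorem concerns the exponents \(p_\eps\coloneqq p_1-\eps\).

\begin{theorem}\label{thm:main}
Let \(s\in(0,1)\), \(n\ge3\) and \(n>6-4s\). For all small \(\eps>0\) one can find \(\delta_\eps>0\), with
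\[
\delta_\eps^{2(1-s)}=\lambda_\eps\eps,\qquad \lambda_\eps=\lambda_0+O(\eps),\qquad
\lambda_0\coloneqq\frac{(n-2)^3}{4(1-s)}\,\frac{\int_{\R^n}U^{2^*}dx}{[U]_s^2},
\]
and a positive radial solution \(z_\eps=U+\phi_\eps\) of
\[
-\Delta z+\delta_\eps^{2(1-s)}(-\Delta)^sz=n(n-2)z^{p_\eps}\quad\text{in }\R^n
\]
such that
\[
\|\nabla\phi_\eps\|_{L^2}+\delta_\eps^{1-s}[\phi_\eps]_s\le C\eps .
\]
The rescaled function \(u_\eps(y)\coloneqq\delta_\eps^{-2/(p_\eps-1)}z_\eps(y/\delta_\eps)\) is positive, radial, and solves \(-\Delta u+(-\Delta)^su=n(n-2)u^{p_\eps}\). As \(\eps\to0\), we have \(\delta_\eps^{2/(p_\eps-1)}u_\eps(\delta_\eps\,\cdot)\to U\) in \(\mathcal D^{1,2}(\R^n)\), and the measures \(|\nabla u_\eps|^2dx\) converge weakly to \(\|\nabla U\|_{L^2}^2\) times the Dirac mass at the origin.
\end{theorem}

\subsection*{Blow-down at the lower exponent}
At the other end of the interval the profile is \(U_s\).

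\begin{theorem}\label{thm:down}
Let \(s\in(0,1)\) and \(n\ge3\). For all small \(\eta>0\) one can find
\[
\sigma_\eta=\lambda_\eta\eta,\qquad\lambda_\eta=\lambda_s+O(\eta),\qquad
\lambda_s\coloneqq\frac{c_{n,s}(n-2s)^2}{4n(1-s)}\,\frac{\int_{\R^n}U_s^{2^*_s}dx}{\|\nabla U_s\|_{L^2}^2},
\]
and a positive radial solution \(z_\eta=U_s+\phi_\eta\) of
\[
(-\Delta)^sz-\sigma_\eta\Delta z=c_{n,s}z^{p_s+\eta}\quad\text{in }\R^n
\]
such that \([\phi_\eta]_s+\sigma_\eta^{1/2}\|\nabla\phi_\eta\|_{L^2}\le C\eta\). If \(\mu_\eta\coloneqq\sigma_\eta^{-1/(2-2s)}\), the function \(u_\eta(x)\coloneqq\mu_\eta^{-2s/(p_s+\eta-1)}z_\eta(x/\mu_\eta)\) is positive, radial, and solves \(-\Delta u+(-\Delta)^su=c_{n,s}u^{p_s+\eta}\). As \(\eta\to0\),
\[
\int_{\R^n}u_\eta^{2^*_s}dx\to\int_{\R^n}U_s^{2^*_s}dx,\qquad
\int_{B_R}u_\eta^{2^*_s}dx\to0\quad\text{for each }R>0 .
\]
\end{theorem}

\begin{remark}
These statements contain those of \cite{BDQ}, where Theorem~\ref{thm:main} is proved for \(n\ge5\) and the limits \(\lambda_\eps\to\lambda_0\), \(\lambda_\eta\to\lambda_s\) are stated without a rate. The additional cases are \(n=4\), \(s>\frac12\) and \(n=3\), \(s>\frac34\).
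\end{remark}

The proof in \cite{BDQ}, the only earlier one known to us, is a Lyapunov--Schmidt reduction. It inverts a projected linear operator uniformly in the parameters, solves a fixed point problem, proves that the fixed point depends continuously on the scale, and finds a zero of a reduced equation. None of these steps appears here. We maximize the quotient \(\|u_+\|_{L^q}/([u]_1^{1-\theta}[u]_s^\theta)\) over a fixed neighborhood of \(U\). Since the quotient is invariant under dilations, the scale need not be found in advance. A single Taylor expansion shows that the maximizer, once normalized, is within \(O(\eps)\) of \(U\) in \(\mathcal D^{1,2}(\R^n)\). It is therefore an interior maximizer, and its Euler--Lagrange equation displays \(\delta_\eps\) explicitly.

\medskip

The ingredients have well-known sources. Quotients of this kind go back to Weinstein \cite{Wei}. Hajaiej and Su \cite{HS} studied this particular one for fixed \(p\), and obtained solutions of \eqref{eq:LE} from its global optimizers. Normalizing by the nearest bubble and expanding to second order is the local step in the stability proofs of Bianchi and Egnell \cite{BE} and of Chen, Frank and Weth \cite{CFW}. Frank, K\"onig and Kova\v r\'\i k \cite{FKK} derive asymptotics from minimality and coercivity in the Brezis--Nirenberg problem. The energy space, and the use of interpolation to control the noncritical power, are as in \cite{BDQ}. What we add is the local maximization, together with the estimate of Lemma~\ref{lem:key}, which is uniform up to the critical exponent.

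Apart from \eqref{eq:bubble} and the Sobolev and Rellich theorems, we quote only the spectrum of the conformal Laplacians of the sphere, formula \eqref{eq:sphere} below. It takes the place of the nondegeneracy theorems quoted in \cite{BDQ}.

\subsection*{Organization of the paper}
Section~\ref{sec:setting} fixes a notation common to both theorems and contains three short lemmas. In Section~\ref{sec:existence} we construct the solutions and prove Theorem~\ref{thm:main}. Theorem~\ref{thm:down} is deduced in Section~\ref{sec:down}.

\section{Problem setting and notation}\label{sec:setting}

Let \((\alpha,\beta)=(1,s)\) for Theorem~\ref{thm:main} and \((\alpha,\beta)=(s,1)\) for Theorem~\ref{thm:down}. In both cases
\begin{equation}\label{eq:dim}
n\ge3,\qquad n>6\alpha-4\beta,
\end{equation}
the second condition being automatic when \(\alpha=s\). We set
\[
W\coloneqq U_\alpha,\qquad c\coloneqq c_{n,\alpha},\qquad a\coloneqq[W]_\alpha^2=c\int W^{2^*_\alpha}.
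\]
Integrals are over \(\R^n\) unless otherwise indicated, and constants never depend on \(\eps\).

\subsection{Functional framework}
We work in the Hilbert space
\[
\HH\coloneqq\{u\in L^{2^*}(\R^n)\colon[u]_1^2+[u]_s^2<\infty\}=\dot H^1(\R^n)\cap\dot H^s(\R^n)
\]
and in its subspace \(\Hr\) of radial functions. Weak solutions belong to \(\HH\) and are tested against every element of \(\HH\). The Sobolev inequalities \(\|u\|_{L^{2^*_\gamma}}\le C[u]_\gamma\) and H\"older's inequality give, uniformly in \(\theta\in[0,1]\),
\begin{equation}\label{eq:GN}
\|u\|_{L^q}\le C[u]_\alpha^{1-\theta}[u]_\beta^\theta,\qquad
\frac1q=\frac{1-\theta}{2^*_\alpha}+\frac\theta{2^*_\beta}.
\end{equation}
If \(u\in\Hr\), the Cauchy--Schwarz inequality applied to \(\int_r^Ru'\) yields
\begin{equation}\label{eq:radial}
|u(r)-u(R)|\le C\,(r^{2-n}-R^{2-n})^{1/2}[u]_1,\qquad0<r<R\le\infty,
\end{equation}
with \(u(\infty)=0\). In particular \(u\) is continuous away from the origin. As in Strauss \cite{Str}, it follows that the embedding \(\Hr\subset L^q(\R^n)\) is compact for \(2^*_s<q<2^*\). Indeed, Rellich's theorem applies on balls, while
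\[
\int_{|x|>r}|u|^q\le\big(Cr^{1-\frac n2}[u]_1\big)^{q-2^*_s}\int|u|^{2^*_s}.
\]

The next lemma is the only place where the second condition in \eqref{eq:dim} is used.

\begin{lemma}\label{lem:W}
We have \(W\in\HH\), and \(|\langle W,v\rangle_\beta|\le C[v]_\alpha\) for all \(v\in\HH\).
\end{lemma}

\begin{proof}
The function \(W^{p_\alpha}=(1+|x|^2)^{-\frac n2-\alpha}\) and all its derivatives are integrable. By \eqref{eq:bubble}, \(|\xi|^{2\alpha}\widehat W\) is then bounded and rapidly decreasing. Hence \(|\xi|^\gamma\widehat W\in L^2\) whenever \(n>4\alpha-2\gamma\). By \eqref{eq:dim} this holds for \(\gamma=\alpha\) and for \(\gamma=2\beta-\alpha\), and so for their mean \(\gamma=\beta\). Thus \(W\in\HH\) and
\[
|\langle W,v\rangle_\beta|\le\big\||\xi|^{2\beta-\alpha}\widehat W\big\|_{L^2}[v]_\alpha.\qedhere
\]
\end{proof}

\subsection{Positivity}
We use a truncation argument of a kind that is standard in potential theory.

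\begin{lemma}\label{lem:pos}
Let \(\tau>0\) and \((u,v)_\tau\coloneqq\langle u,v\rangle_\alpha+\tau\langle u,v\rangle_\beta\). If \(z\in\Hr\setminus\{0\}\) satisfies \((z,v)_\tau\ge0\) for all nonnegative \(v\in\Hr\), then \(z(x)>0\) for all \(x\ne0\).
\end{lemma}

\begin{proof}
Let \(\|\cdot\|_\tau\) be the associated norm. For \(g\in\HH\) we have \(g_+\in\HH\) and \(\|g_+\|_\tau^2\le(g,g_+)_\tau\). For the Gagliardo term, this comes from \((x_+-y_+)^2\le(x-y)(x_+-y_+)\) for \(x,y\in\R\). So, given \(f\in\Hr\) and \(k>0\), the function \(v=(f-kz)_+\) satisfies \(\|v\|_\tau^2\le(f-kz,v)_\tau\le(f,v)_\tau\), whence
\[
\|(f-kz)_+\|_\tau\le\|f\|_\tau .
\]
The choice \(f=0\) gives \(z\ge0\). The choice \(f=W\) and \eqref{eq:radial} show that the functions \((W-kz)_+\) are equicontinuous on every closed annulus in \(\R^n\setminus\{0\}\). Their pointwise limit as \(k\to\infty\), which is \(W\chi_{\{z=0\}}\), is therefore continuous on the connected set \(\R^n\setminus\{0\}\). Since \(z\not\equiv0\), it has no zeros there.
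\end{proof}

\subsection{The linearized operator}
The dilations \(D_\ell u(x)\coloneqq\ell^{\frac{n-2\alpha}2}u(\ell x)\) preserve \(\langle\cdot,\cdot\rangle_\alpha\), and \(\ell\mapsto D_\ell W\) is a smooth curve in \(\dot H^\alpha(\R^n)\). Let
\begin{gather*}
\psi\coloneqq\frac d{d\ell}D_\ell W\Big|_{\ell=1}=\frac{n-2\alpha}2\,\frac{1-|x|^2}{1+|x|^2}\,W,\\
K\coloneqq\{\phi\in\Hr\colon\langle\phi,W\rangle_\alpha=\langle\phi,\psi\rangle_\alpha=0\}.
\end{gather*}

We recall a classical formula, see \cite{Beck} or \cite[Section 2, Proposition 1]{CFW}. Write \(\phi\in\dot H^\alpha(\R^n)\) as
\[
\phi(x)=\Big(\frac2{1+|x|^2}\Big)^{\frac{n-2\alpha}2}g(\omega),\qquad
\omega=\Big(\frac{2x}{1+|x|^2},\frac{1-|x|^2}{1+|x|^2}\Big)\in\mathbb S^n,
\]
and let \(g_j\) be the component of \(g\) along the spherical harmonics of degree \(j\). Then
\begin{equation}\label{eq:sphere}
[\phi]_\alpha^2=\sum_{j\ge0}\Lambda_j\|g_j\|_{L^2(\mathbb S^n)}^2,\qquad
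\Lambda_j\coloneqq\frac{\Gamma(j+\frac n2+\alpha)}{\Gamma(j+\frac n2-\alpha)}.
\end{equation}
For \(\alpha=1\) the \(\Lambda_j\) are just the eigenvalues of \(-\Delta_{\mathbb S^n}+\frac{n(n-2)}4\).

\begin{lemma}\label{lem:gap}
Let \(\kappa\coloneqq\frac{n+2-2\alpha}{n+2+2\alpha}<1\). Then \(c\,p_\alpha\int W^{p_\alpha-1}\phi^2\le\kappa[\phi]_\alpha^2\) for all \(\phi\in K\).
\end{lemma}

\begin{proof}
The functions \(W\) and \(\psi\) correspond to multiples of \(1\) and \(\omega_{n+1}\), and a radial \(\phi\) corresponds to a function of \(\omega_{n+1}\) alone. Hence \(g_0=g_1=0\) when \(\phi\in K\). Since the \(\Lambda_j\) increase and \(d\omega=2^n(1+|x|^2)^{-n}dx\),
\[
[\phi]_\alpha^2\ge\Lambda_2\|g\|_{L^2(\mathbb S^n)}^2=4^\alpha\Lambda_2\int W^{p_\alpha-1}\phi^2 .
\]
Finally, \(c\,p_\alpha=4^\alpha\Lambda_1\) and \(\Lambda_1=\kappa\Lambda_2\).
\end{proof}

\section{Existence}\label{sec:existence}

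For small \(\eps>0\), let \(q\) be the number between \(2^*_s\) and \(2^*\) with \(|q-2^*_\alpha|=\eps\), and let \(\theta\in(0,1)\) be given by \eqref{eq:GN}. Since \(|1/2^*_\alpha-1/2^*_\beta|=(1-s)/n\),
\begin{equation}\label{eq:theta}
\theta=\frac{n\,\eps}{(1-s)\,q\,2^*_\alpha}=\frac{(n-2\alpha)^2}{4n(1-s)}\,\eps+O(\eps^2).
\end{equation}
Both theorems will follow from the next statement.

\begin{proposition}\label{prop}
For all small \(\eps>0\) there are \(\tau>0\) and a positive weak solution \(z\in\Hr\) of \((-\Delta)^\alpha z+\tau(-\Delta)^\beta z=c\,z^{q-1}\) such that
\[
[z-W]_\alpha+[z-W]_\beta^2\le C\eps,\qquad
\frac\tau\eps=\frac{(n-2\alpha)^2}{4n(1-s)}\,\frac a{[W]_\beta^2}+O(\eps).
\]
\end{proposition}

\subsection{The quotient near the bubble}
For \(u\in\HH\setminus\{0\}\) define
\[
J(u)\coloneqq\frac{\|u_+\|_{L^q}}{[u]_\alpha^{1-\theta}[u]_\beta^\theta}.
\]
We have \([D_\ell u]_\beta=\ell^{\beta-\alpha}[u]_\beta\) and \(\|D_\ell u\|_{L^q}=\ell^{\theta(\beta-\alpha)}\|u\|_{L^q}\), so that \(J(kD_\ell u)=J(u)\) for all \(k,\ell>0\).

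\begin{lemma}\label{lem:key}
Given \(M>0\), there are \(\rho_0,\eps_0,C>0\) with the following property. If \(\eps<\eps_0\) and \(u=W+\phi\) satisfies
\[
\phi\in K,\qquad[\phi]_\alpha\le\rho_0,\qquad[\phi]_\beta\le M,\qquad J(u)\ge J(W),
\]
then
\begin{equation}\label{eq:key}
[\phi]_\alpha+[\phi]_\beta^2+\Big|\int u_+^q-\frac ac\Big|\le C\eps .
\end{equation}
\end{lemma}

\begin{proof}
Put \(t\coloneqq[\phi]_\alpha\), and take \(\rho_0\le1\). Fix \(2<m<m'<\min\{3,2^*_\alpha\}\). For small \(\eps\) we have \(q>m'\) and \((1-\theta)m'\ge m\).

\smallskip
\noindent\emph{Step 1: The numerator.}
We start from the pointwise bound
\[
\Big|(W+\phi)_+^q-W^q-qW^{q-1}\phi-\tfrac{q(q-1)}2W^{q-2}\phi^2\Big|\le C\big(W^{q-m'}|\phi|^{m'}+|\phi|^q\big).
\]
It follows from Taylor's formula where \(|\phi|\le W/2\), and elsewhere each term on the left is at most \(C|\phi|^q\). By \eqref{eq:GN}, \(\|\phi\|_{L^q}\le Ct^{1-\theta}\). So, by H\"older's inequality, the right-hand side has integral \(O(t^m)\).

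Next we replace \(q\) by \(2^*_\alpha\) in the powers of \(W\). Since \(0<W\le1\), for \(j=0,1,2\) and small \(\eps\),
\[
|W^{q-j}-W^{2^*_\alpha-j}|\le\eps|\log W|\,W^{2^*_\alpha-j-\eps}\le C\eps\,W^{\frac34(2^*_\alpha-j)}.
\]
As \(W^{\frac34 2^*_\alpha}=(1+|x|^2)^{-3n/4}\) is integrable, the H\"older and Sobolev inequalities give
\[
\int W^{q-j}\phi^j=\int W^{2^*_\alpha-j}\phi^j+O(\eps t^j).
\]
Moreover \(c\int W^{p_\alpha}\phi=\langle W,\phi\rangle_\alpha=0\). Therefore
\begin{equation}\label{eq:Lq}
\begin{gathered}
\int u_+^q=\int W^q+\frac{q(q-1)}2\int W^{p_\alpha-1}\phi^2+O(\eps t+t^m),\\
\int W^q=\frac ac+O(\eps).
\end{gathered}
\end{equation}
Using \(\log y\le y-1\), \(q-1=p_\alpha+O(\eps)\) and Lemma~\ref{lem:gap}, we obtain
\begin{equation}\label{eq:num}
\frac2q\log\frac{\int u_+^q}{\int W^q}
\le\frac{c\,p_\alpha}a\int W^{p_\alpha-1}\phi^2+C(\eps t+t^m)
\le\frac{\kappa t^2}a+C(\eps t+t^m).
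\end{equation}

\smallskip
\noindent\emph{Step 2: The denominator.}
By orthogonality and Lemma~\ref{lem:W},
\begin{equation}\label{eq:norms}
[u]_\alpha^2=a+t^2,\qquad[u]_\beta^2=[W]_\beta^2+[\phi]_\beta^2+O(t).
\end{equation}
In particular, if \(\rho_0\) is small, \([u]_\beta\) lies between two positive constants. The inequality \(\log y\ge1-1/y\) and \eqref{eq:theta} now give
\begin{equation}\label{eq:den}
\begin{aligned}
(1-\theta)\log\frac{[u]_\alpha^2}{[W]_\alpha^2}+\theta\log\frac{[u]_\beta^2}{[W]_\beta^2}
&\ge\frac{(1-\theta)t^2}{a+t^2}+\theta\,\frac{[\phi]_\beta^2-Ct}{[u]_\beta^2}\\
&\ge\frac{t^2}a+\frac\eps C[\phi]_\beta^2-C(\eps t+t^m).
\end{aligned}
\end{equation}

\smallskip
\noindent\emph{Step 3: Comparison.}
The hypothesis \(J(u)\ge J(W)\) says that the left-hand side of \eqref{eq:den} does not exceed that of \eqref{eq:num}. Hence
\[
\frac{1-\kappa}a\,t^2+\frac\eps C[\phi]_\beta^2\le C(\eps t+t^m).
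\]
Since \(m>2\), the term \(t^m\) is absorbed when \(\rho_0\) is small, and we are left with
\[
t^2+\eps[\phi]_\beta^2\le C\eps t .
\]
Thus \(t\le C\eps\) and \([\phi]_\beta^2\le Ct\le C\eps\). The remaining bound in \eqref{eq:key} follows from \eqref{eq:Lq}.
\end{proof}

\subsection{The maximization problem}

\begin{proof}[Proof of Proposition~\ref{prop}]
Let \(\rho_0\) be given by Lemma~\ref{lem:key} for \(M\coloneqq5[W]_\beta+4\). Let \(Q\coloneqq[\frac12,2]^2\) and
\[
d\coloneqq\min_{(k,\ell)\in\partial Q}[kD_\ell W-W]_\alpha .
\]
Then \(d>0\), because \(kD_\ell W=W\) only for \(k=\ell=1\). Fix \(\rho>0\), independent of \(\eps\), with \(2\rho<\min\{\rho_0,d,[W]_\alpha\}\), and set
\[
\BB\coloneqq\{w\in\Hr\colon[w-W]_\alpha\le\rho,\ [w-W]_\beta\le1\}.
\]

\smallskip
\noindent\emph{Step 1: A maximizer.}
The set \(\BB\) is weakly sequentially compact and does not contain \(0\). On \(\BB\) the numerator of \(J\) is weakly continuous, by the compact embedding, and both seminorms are positive and weakly lower semicontinuous. Hence \(J\) attains its maximum over \(\BB\) at some \(w\), and \(J(w)\ge J(W)\).

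\smallskip
\noindent\emph{Step 2: An interior maximizer.}
Choose \((k,\ell)\in Q\) minimizing \([w-kD_\ell W]_\alpha\). The minimum is at most \(\rho\), so \([kD_\ell W-W]_\alpha\le2\rho<d\), and \((k,\ell)\) is interior to \(Q\). Differentiating in \(k\) and \(\ell\), we see that \(w-kD_\ell W\) is orthogonal to \(D_\ell W\) and \(D_\ell\psi\) for \(\langle\cdot,\cdot\rangle_\alpha\). Let
\[
u\coloneqq k^{-1}D_{1/\ell}w,\qquad\phi\coloneqq u-W=k^{-1}D_{1/\ell}(w-kD_\ell W).
\]
Then
\[
\phi\in K,\qquad[\phi]_\alpha\le2\rho,\qquad[\phi]_\beta\le4[w]_\beta+[W]_\beta\le M,\qquad J(u)=J(w)\ge J(W).
\]
By Lemma~\ref{lem:key}, \eqref{eq:key} holds. For small \(\eps\), the function \(u\) therefore lies in the interior of \(\BB\), and it maximizes \(J\) there.

\smallskip
\noindent\emph{Step 3: The equation.}
The derivative of \(\log J\) at \(u\) vanishes on \(\Hr\), that is,
\[
\langle u,v\rangle_\alpha+\tau\langle u,v\rangle_\beta=\nu\int u_+^{q-1}v\qquad\text{for all }v\in\Hr,
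\]
where
\[
\tau\coloneqq\frac\theta{1-\theta}\,\frac{[u]_\alpha^2}{[u]_\beta^2},\qquad
\nu\coloneqq\frac{[u]_\alpha^2}{(1-\theta)\int u_+^q}.
\]
Neither side changes when \(v\in\HH\) is replaced by its average over rotations, so the identity holds for all \(v\in\HH\). Lemma~\ref{lem:pos} shows that \(u\) is positive. By \eqref{eq:key} and \eqref{eq:norms},
\[
[u]_\alpha^2=a+O(\eps),\qquad[u]_\beta^2=[W]_\beta^2+O(\eps),\qquad\nu=c+O(\eps).
\]
With \eqref{eq:theta}, this gives the expansion of \(\tau/\eps\). Finally,
\[
z\coloneqq(\nu/c)^{1/(q-2)}u=(1+O(\eps))u
\]
solves the required equation, and the bounds on \(z-W\) follow from \eqref{eq:key}.
\end{proof}

It remains to return to the original variables.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop} with \((\alpha,\beta)=(1,s)\), so that \(q-1=p_\eps\) and \(a=n(n-2)\int U^{2^*}\). Set \(z_\eps\coloneqq z\) and \(\delta_\eps^{2(1-s)}\coloneqq\tau\). Then \(\lambda_\eps=\tau/\eps=\lambda_0+O(\eps)\) and \([\phi_\eps]_1+\tau^{1/2}[\phi_\eps]_s\le C\eps\). In particular \(z_\eps\to U\) in \(\mathcal D^{1,2}(\R^n)\). The equation for \(u_\eps\) follows by scaling. For bounded continuous \(f\),
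\[
\int f\,|\nabla u_\eps|^2=\delta_\eps^{\,n-2-\frac4{p_\eps-1}}\int f(\delta_\eps x)\,|\nabla z_\eps(x)|^2\,dx .
\]
The exponent of \(\delta_\eps\) is \(O(\eps)\) and \(\log\delta_\eps=O(|\log\eps|)\), so the prefactor tends to \(1\). Since \(|\nabla z_\eps|^2\to|\nabla U|^2\) in \(L^1\), the last integral tends to \(f(0)\|\nabla U\|_{L^2}^2\).
\end{proof}

\section{Proof of Theorem~\ref{thm:down}}\label{sec:down}

Apply Proposition~\ref{prop} with \((\alpha,\beta)=(s,1)\) and \(\eps=\eta\), so that \(q-1=p_s+\eta\) and \(a=c_{n,s}\int U_s^{2^*_s}\). With \(z_\eta\coloneqq z\) and \(\sigma_\eta\coloneqq\tau\) we obtain \(\lambda_\eta=\lambda_s+O(\eta)\) and the bound on \(\phi_\eta\). The equation for \(u_\eta\) follows by scaling. For \(0<R\le\infty\),
\[
\int_{B_R}u_\eta^{2^*_s}=\mu_\eta^{\,n-\frac{2s\,2^*_s}{p_s+\eta-1}}\int_{B_{R/\mu_\eta}}z_\eta^{2^*_s}.
\]
The exponent of \(\mu_\eta\) is \(O(\eta)\), so the prefactor again tends to \(1\). Since \(z_\eta\to U_s\) in \(L^{2^*_s}\) and \(\mu_\eta\to\infty\), the limit is \(0\) for finite \(R\) and \(\int U_s^{2^*_s}\) for \(R=\infty\).\qed

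\end{document}
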